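\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\uU}{\mathfrak u}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sil}{\mathbb S}
\newcommand{\RR}{\mathbb R}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em,itemsep=3pt}
\title[Small ultrafilter number without supercompactness]{A small ultrafilter number at a measurable cardinal without supercompactness}
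\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The known models in which a measurable cardinal $\kappa$ carries a uniform ultrafilter with fewer than $2^\kappa$ generators are obtained from a supercompact cardinal. We obtain one from a $(\kappa+4)$-strong cardinal. In it $2^\kappa=\kappa^{++}$, and a normal measure on $\kappa$ is generated by $\kappa^+$ sets. The consistency strength of $\uU(\kappa)<2^\kappa$ for measurable $\kappa$ therefore lies between $o(\kappa)=\kappa^{++}$ and a $(\kappa+4)$-strong cardinal.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $D$ be an ultrafilter on an infinite cardinal $\kappa$. Its \emph{character} $\chi(D)$ is the least size of a subfamily of $D$ that contains a subset of each member of $D$. We call $D$ \emph{uniform} when all its members have size $\kappa$, and we put
\[
 \uU(\kappa)=\min\{\chi(D):D\text{ is a uniform ultrafilter on }\kappa\}.
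\]
This \emph{ultrafilter number} satisfies $\kappa^+\leq\uU(\kappa)\leq2^\kappa$. For $X,Y\subseteq\kappa$ we write $X\subseteq^*Y$ if $X\setminus Y$ is bounded in $\kappa$. The cardinal $\kappa$ is \emph{$\gamma$-strong} if it is the critical point of an elementary embedding $j:V\to M$ with $V_\gamma\subseteq M$, and it is \emph{strong} if this holds for all $\gamma$.

At strong limit singular cardinals, the ultrafilter number can be controlled with extenders. Garti and Shelah \cite{GS-singular} first obtained $\uU(\kappa)<2^\kappa$ there from a supercompact cardinal, and Garti, Gitik and Shelah \cite{GGS} brought the assumption down to $o(\kappa)=\kappa^{++}$. In the opposite direction, Wu \cite{Wu} recently proved that $\uU(\aleph_\omega)=2^{\aleph_\omega}=\aleph_{\omega+2}$ in a model that Gitik had built from a $(\kappa,\kappa^{++})$-extender.

At strongly inaccessible cardinals no such reduction was available. Carlson showed, in unpublished work, that $\uU(\kappa)<2^\kappa$ can be forced when $\kappa$ is supercompact; see \cite{BMS}. Published proofs are in \cite{GS-partition,BFFM}, and they build on a technique of D\v zamonja and Shelah \cite{DS}. These constructions iterate a generalized Mathias forcing, and they use supercompactness to obtain master conditions. Raghavan and Shelah \cite{RS} get $\uU(\kappa)<2^\kappa$ at a regular $\kappa$ from a measurable cardinal, but there $\kappa$ is the continuum. The closest result from weak hypotheses is due to Ben-Neria and Garti \cite{BG}, who used extender-based Radin forcing to make the \emph{reaping} number of an inaccessible cardinal small. Benhamou and Goldberg \cite{BenGol} list as open the consistency strength of a uniform ultrafilter with fewer than $2^\kappa$ generators on a measurable cardinal. We show that it is far below a supercompact cardinal.

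\begin{theorem}\label{thm:main}
Assume $\GCH$.
\begin{enumerate}
\item If $\kappa$ is $(\kappa+4)$-strong, then there is a forcing extension in which $2^\kappa=\kappa^{++}$ and $\kappa$ carries a normal measure of character $\kappa^+$. In particular, $\kappa$ is measurable and $\uU(\kappa)=\kappa^+<2^\kappa$.
\item If $\kappa$ is strong and $\lambda\geq\kappa^{++}$ is regular, the same can be achieved with $2^\kappa=\lambda$.
\end{enumerate}
\end{theorem}

Assuming $\GCH$ adds no strength, since it holds in the canonical inner models for these cardinals. For a lower bound, $\uU(\kappa)<2^\kappa$ implies $2^\kappa>\kappa^+$. At a measurable cardinal this requires an inner model with a cardinal $\kappa$ such that $o(\kappa)=\kappa^{++}$, by Mitchell \cite{Mitchell-core}. That hypothesis is only a little weaker than a $(\kappa+2)$-strong cardinal. We do not determine the exact strength within the remaining interval.

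Although $2^\kappa=\kappa^{++}$ in part (i), our forcing adds $\alpha^{+3}$ subsets to many $\alpha<\kappa$. The following $\mathsf{ZFC}$ fact shows that this cannot be avoided. It also shows that the familiar models with $2^\alpha\leq\alpha^{++}$ for all $\alpha<\kappa$ have no normal measure of small character.

\begin{proposition}\label{prop:three}
If $D$ is a normal measure on $\kappa$ and $\chi(D)<2^\kappa$, then $\{\alpha<\kappa:2^\alpha\geq\alpha^{+3}\}\in D$.
\end{proposition}

The proof of Theorem~\ref{thm:main} passes through bases of a special shape. For a limit ordinal $\mu$, a \emph{$\mu$-layered base} of $D$ is a family $\langle X_{i,\nu}:i<\kappa^+,\ \nu<\mu\rangle$ of members of $D$ such that
\[
 (\forall Y\in D)\,(\exists i<\kappa^+)\quad X_{i,\nu}\subseteq^*Y\text{ for all sufficiently large }\nu<\mu .
\]
Any cofinal set of indices $\nu$ is then enough to generate $D$ together with the tails of $\kappa$. So if $\kappa$ is regular and $D$ is uniform, then $\chi(D)\leq\kappa^+\cdot\cf(\mu)$. Moreover, $\cf(\mu)$ may be computed in any outer model with the same subsets of $\kappa$.

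Such a base will come from two steps: a preparation that raises $2^\kappa$ to $\mu$, and a Radin forcing. The preparation uses products of Silver forcing. For an inaccessible $\alpha$ and an ordinal $\mu$, let $\Sil(\alpha,\mu)$ consist of the partial functions $p:\mu\times\alpha\to2$ such that every section $\{\beta:(\xi,\beta)\in\dom p\}$ is nonstationary in $\alpha$ and at most $\alpha$ sections are nonempty. The order is reverse inclusion. This poset is ${<}\alpha$-closed, and if $2^\alpha=\alpha^+$ it is $\alpha^{++}$-cc by the $\Delta$-system lemma. We identify a generic filter with its union $g:\mu\times\alpha\to2$, and write $g\rest\nu$ for the restriction to $\nu\times\alpha$.

For $f:\kappa\to\kappa$, let $\PP_f$ be the Easton support iteration of length $\kappa$ that forces with $\Sil(\alpha,f(\alpha))$ at each Mahlo cardinal $\alpha$ closed under $f$. If $\kappa$ is Mahlo, then $\PP_f$ is $\kappa$-cc, has size at most $\kappa$, and keeps $\kappa$ inaccessible. We use the basic facts on such iterations and on lifting embeddings from \cite{Cummings} without comment.

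\begin{lemma}\label{lem:fusion}
Let $\kappa$ be inaccessible, let $\mu\geq\kappa$, and let $E_\alpha$, for $\alpha<\kappa$, be dense open subsets of $\Sil(\kappa,\mu)$. For densely many $q$ there are a one-to-one sequence $\langle\xi_i:i<\kappa\rangle$ in $\mu$ and a club $C\subseteq\kappa$ such that for each $\alpha\in C$, with $x_\alpha=\{\xi_i:i<\alpha\}$:
\begin{enumerate}
\item $q$ is undefined on $x_\alpha\times\{\alpha\}$;
\item $q\cup\sigma\in E_\alpha$ for every $\sigma:x_\alpha\times(\alpha+1)\to2$ compatible with $q$.
\end{enumerate}
Consequently $\Sil(\kappa,\mu)$ preserves $\kappa^+$. If $g$ is generic and $N$ is an inner model of $V$ closed under $\kappa$-sequences, then $N[g]$ is closed under $\kappa$-sequences in $V[g]$. If $\cf(\mu)>\kappa$, then every subset of $\kappa$ in $V[g]$ belongs to $V[g\rest\nu]$ for some $\nu<\mu$.
\end{lemma}

The main point is the next lemma. It says that after the preparation, each measure derived from the embedding has a layered base \emph{relative to all the other derived measures}. Let $\Sigma$ denote the set of sequences $s\in H(\mu^+)$ with $s(0)=\kappa$.

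\begin{lemma}\label{lem:preparation}
Assume $\GCH$. Let $j:V\to M$ have critical point $\kappa$, and let $f:\kappa\to\kappa$. Suppose that $\mu=j(f)(\kappa)$ is a cardinal with $\cf(\mu)>\kappa$, that $\nu^{\kappa^+}<\mu$ for all $\nu<\mu$, and that $H(\mu^+)\subseteq M$. Then the following holds in the extension $V_1$ by $\PP_f*\dot\Sil(\kappa,\mu)$. We have $2^\kappa=\mu$, and there is an extender ultrapower $j_1:V_1\to M_1$ with critical point $\kappa$ such that ${}^\kappa M_1\subseteq M_1$, $H(\mu^+)\subseteq M_1$, and:
\begin{enumerate}[label=\textup{($*$)}]
\item For every $v\in\Sigma$ there are sets $B_{i,\nu}\subseteq V_\kappa$, for $i<\kappa^+$ and $\nu<\mu$, with $v\in j_1(B_{i,\nu})$, such that whenever $A\subseteq V_\kappa$ and $v\in j_1(A)$, there is an $i$ with
\[
 j_1(B_{i,\nu})\cap\Sigma\subseteq j_1(A)\qquad\text{for all sufficiently large }\nu<\mu.
\]
\end{enumerate}
\end{lemma}

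Radin forcing turns this relative base into a true one. We call a poset \emph{$\kappa$-linked} if it is the union of $\kappa$ sets of pairwise compatible conditions. Such a poset is $\kappa^+$-cc in every outer model.

\begin{lemma}\label{lem:radin}
In any model satisfying the conclusion of Lemma~\ref{lem:preparation}, there is a $\kappa$-linked poset $\RR$ of size $\mu$ which forces that $2^\kappa=\mu$ and that some normal measure on $\kappa$ has a $\mu$-layered base.
\end{lemma}

We first deduce the theorem from the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (ii). Fix a singular cardinal $\mu>\lambda$ of cofinality $\kappa^+$. A strong cardinal has a Laver function \cite{GitShe}, so there are $j$ and $f$ as in Lemma~\ref{lem:preparation}. The iteration $\PP_f*\dot\Sil(\kappa,\mu)*\dot\RR$ preserves all cofinalities above $\kappa$. It forces $2^\kappa=\mu$ and gives a normal measure of character $\kappa^+\cdot\cf(\mu)=\kappa^+$. Finally we force with $\mathrm{Col}(\lambda,\mu)$. This adds no $\kappa$-sequences and makes $2^\kappa=\lambda$.

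For (i) we use $\mu=\kappa^{+3}$, as computed in an inner model that gets its cofinality wrong. Let $j:V\to M$ witness that $\kappa$ is $(\kappa+4)$-strong, so that $H(\kappa^{+4})\subseteq M$, and let $f(\alpha)=\alpha^{+3}$. Lemmas~\ref{lem:preparation} and~\ref{lem:radin} give the following statement.
\begin{enumerate}[label=\textup{($\Phi$)}]
\item There is a $\PP_f*\dot\Sil(\kappa,\kappa^{+3})$-name $\dot\RR$ for a $\kappa$-linked poset of size $\kappa^{+3}$ such that the three-step iteration forces that $2^\kappa=\kappa^{+3}$ and that some normal measure on $\kappa$ has a $\kappa^{+3}$-layered base.
\end{enumerate}
The iteration has a dense subset of size $\kappa^{+3}$. So the posets, the name for the base, and all nice names for subsets of $\kappa\times\kappa$ can be taken in $H(\kappa^{+4})$, and the measure is definable from its base. Hence $(\Phi)$ is a statement about $H(\kappa^{+4})$, and it holds in $M$.

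Consider the elementary submodel
\[
 \Xcal=\{j(h)(\xi):h:\kappa\to V,\ \xi<\kappa^{++}\}
\]
of $M$. It contains $\kappa$ and includes $\kappa^{++}$, so by $\GCH$ it includes $H(\kappa^{++})$. Any sequence $\langle j(h_i)(\xi_i):i<\kappa\rangle$ is definable in $M$ from $j(\langle h_i:i<\kappa\rangle)$ and $\langle\xi_i:i<\kappa\rangle\in H(\kappa^{++})$. Thus the transitive collapse $N$ of $\Xcal$ is closed under $\kappa$-sequences. The collapse fixes $\kappa$, $\kappa^{++}$, $f$ and $\PP_f$, and $N$ satisfies $(\Phi)$.

Let $\bar\mu=(\kappa^{+3})^N$, the order type of $\Xcal\cap\kappa^{+3}$. Every element of $\Xcal\cap\kappa^{+3}$ has the form $j(h)(\xi)$ with $h:\kappa\to\kappa$ and $\xi<\kappa^{++}$, and there are only $\kappa^+$ such functions $h$. For each of them, the supremum of $\kappa^{+3}\cap j(h)[\kappa^{++}]$ belongs to $\Xcal\cap\kappa^{+3}$. Therefore, in $V$,
\[
 |\bar\mu|=\kappa^{++}\qquad\text{and}\qquad\cf(\bar\mu)\leq\kappa^+ .
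\]

Let $G*g*K$ be generic over $V$ for the iteration that witnesses $(\Phi)$ in $N$. Since $\PP_f$ is $\kappa$-cc, $N[G]$ is closed under $\kappa$-sequences in $V[G]$. So the second step is the poset $\Sil(\kappa,\bar\mu)$ of $V[G]$. By Lemma~\ref{lem:fusion}, $N[G][g]$ is closed under $\kappa$-sequences in $V[G][g]$. The third step is $\kappa^+$-cc in $V[G][g]$, so $N[G][g][K]$ is closed under $\kappa$-sequences in $V[G][g][K]$. The same three facts, with the $\kappa^{++}$-cc of the second step, show that the cardinals $\kappa^+$ and $\kappa^{++}$ of $V$ are preserved.

The normal measure of $N[G][g][K]$ is therefore a normal measure in $V[G][g][K]$, with the same $\bar\mu$-layered base. In the larger model its character is $\kappa^+$, while $2^\kappa=|\bar\mu|=\kappa^{++}$.
\end{proof}

We now prove the three lemmas, and then Proposition~\ref{prop:three}.

\begin{proof}[Proof of Lemma~\ref{lem:fusion}]
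This is the fusion argument of Kanamori \cite{Kanamori}, in the form needed for products. Given $p$, take an elementary submodel $Q$ of a large $H(\chi)$ with $|Q|=\kappa$, $\kappa\subseteq Q$ and ${}^{<\kappa}Q\subseteq Q$, which contains $p$, $\kappa$, $\mu$ and $\langle E_\alpha:\alpha<\kappa\rangle$. Let $\langle\xi_i:i<\kappa\rangle$ enumerate $Q\cap\mu$ without repetition. For each condition $r$, a diagonal intersection gives a club $C(r)$ such that $r$ is undefined on $x_\alpha\times\{\alpha\}$ for all $\alpha\in C(r)$.

We construct descending conditions $q_\eta\in Q$ and an increasing continuous sequence of ordinals $\alpha_\eta$, for $\eta<\kappa$, so that $q_\eta$ is undefined on $x_{\alpha_\eta}\times\{\alpha_\eta\}$. Start with $q_0=p$ and any $\alpha_0\in C(p)$.

At step $\eta$ let $R_\eta=x_{\alpha_\eta}\times(\alpha_\eta+1)$. List the fewer than $\kappa$ functions $\sigma:R_\eta\to2$ compatible with $q_\eta$. For each in turn, extend the union of $\sigma$ and the current condition into $E_{\alpha_\eta}$, and keep only the new values outside $R_\eta$. This can be done in $Q$. It yields $q_{\eta+1}\leq q_\eta$, agreeing with $q_\eta$ on $R_\eta$, such that $q_{\eta+1}\cup\sigma\in E_{\alpha_\eta}$ for all these $\sigma$. Choose $\alpha_{\eta+1}>\alpha_\eta$ in $\bigcap_{\zeta\leq\eta+1}C(q_\zeta)$. At a limit $\eta$ take the union of the conditions and the supremum of the ordinals. Then $\alpha_\eta\in C(q_\zeta)$ for all $\zeta<\eta$, which keeps the construction going.

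Let $q=\bigcup_\eta q_\eta$ and $C=\{\alpha_\eta:\eta<\kappa\}$. Nothing is added on $R_\eta$ after step $\eta$, so (i) and (ii) hold. All nonempty sections of $q$ are indexed by elements of $Q$, and the section of $\xi_i$ misses $C\setminus(i+1)$. Hence $q$ is a condition.

For the consequences, let $\dot F$ name a $\kappa$-sequence of ordinals, and let $E_\alpha$ be the set of conditions deciding $\dot F\rest\alpha$. Take $q$ as above in the generic filter. For $\alpha\in C$, the value of $F\rest\alpha$ can be read from the restriction of $g$ to $x_\alpha\times(\alpha+1)$, using a ground model table of size $\kappa$. So the range of $F$ is covered by a ground model set of size $\kappa$. The table and $\langle\xi_i:i<\kappa\rangle$ belong to $N$, so $F\in N[g]$. Finally, $F\in V[g\rest\nu]$ whenever $\nu$ is above all the $\xi_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:preparation}]
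We lift $j$ by the method of Friedman and Thompson \cite{FT}, and then verify $(*)$. Passing to a hull, we may assume that
\[
 M=\{j(h)(a):h:V_\kappa\to V,\ a\in H(\mu^+)\}.
\]
Then ${}^\kappa M\subseteq M$. Let $G*g$ be generic for $\PP_f*\dot\Sil(\kappa,\mu)$, write $\Sil$ for the second step, and put $V_1=V[G][g]$. The iteration has a dense subset of size $\mu^\kappa=\mu$. The sections of $g$ are distinct, and Lemma~\ref{lem:fusion} bounds the number of subsets of $\kappa$ by $\mu^\kappa$. So $2^\kappa=\mu$ in $V_1$.

The iteration $j(\PP_f)$ begins with $\PP_f*\dot\Sil$. By Lemma~\ref{lem:fusion}, $M[G][g]$ is closed under $\kappa$-sequences in $V_1$. It also contains $H(\mu^+)^{V_1}$, because every subset of $\mu$ has a name in $H(\mu^+)^V$.

The next nontrivial stage of $j(\PP_f)$ is an inaccessible cardinal of $M$ above $\mu$. So in $M[G][g]$ the rest of the iteration is closed under descending sequences of length $|H(\mu^+)^V|$. Each of its dense open subsets has a name $j(h)(a)$ with $h:V_\kappa\to\mathcal P(V_\kappa)$ in $V$ and $a\in H(\mu^+)^V$. For a fixed $h$, the dense open sets so named have dense intersection, and there are only $\kappa^+$ functions $h$. We can therefore build in $V_1$, in $\kappa^+$ steps, a filter $G'$ generic over $M[G][g]$. Then $j$ lifts to
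\[
 j:V[G]\to M^*=M[G][g][G'].
\]
Every element of $M^*$ is $j(h)(a)$ for some $h\in V[G]$ and $a\in H(\mu^+)^V$, and $H(\mu^+)^{M^*}=H(\mu^+)^{V_1}$.

For $x\subseteq\mu$ of size at most $\kappa$ in $V[G]$, define $\sigma_x:j[x]\times(\kappa+1)\to2$ by
\[
 \sigma_x(j(\xi),\beta)=g(\xi,\beta)\quad(\beta<\kappa),\qquad \sigma_x(j(\xi),\kappa)=0 .
\]
This function belongs to $M^*$. If $p\in\Sil$ and $p\subseteq g$, then $j(p)$ agrees with $\sigma_x$ below $\kappa$ wherever both are defined. It is undefined at $(j(\xi),\kappa)$, since the sections of $p$ are nonstationary. So the conditions $j(p)\cup\sigma_x$ generate a filter $g^*$ on $j(\Sil)$.

To see that $g^*$ is generic over $M^*$, let $E=j(h)(a)$ be dense open. Let $E_\alpha$ be the intersection of those $h(b)$, for $b\in H(f(\alpha)^+)^V$, that are dense open in $\Sil$. There are fewer than $\kappa$ of them, so $E_\alpha$ is dense open. Take $q\subseteq g$, $\langle\xi_i:i<\kappa\rangle$ and $C$ from Lemma~\ref{lem:fusion}, and let $x=\{\xi_i:i<\kappa\}$. Since $\kappa\in j(C)$, elementarity gives $j(q)\cup\sigma_x\in E$.

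Thus $j$ lifts in $V_1$ to $j_1:V_1\to M_1=M^*[g^*]$. This is an extender ultrapower, $M_1$ is closed under $\kappa$-sequences, and $M_1$ includes $H(\mu^+)^{V_1}$. Property $(*)$ will follow from two claims. Note that $V[G]$ and $V_1$ have the same $V_\kappa$.

\medskip
\noindent\emph{Claim 1. For every $A\subseteq V_\kappa$ in $V_1$ there are $Z\subseteq V_\kappa$ in $V[G]$ and $y:\kappa\times\kappa\to2$ in $V_1$ such that for all $s\in\Sigma$,}
\[
 s\in j_1(A)\iff(y,s)\in j_1(Z).
\]

Work in $V[G]$ with a name $\dot A$ for $A$. Let $E_\alpha$ be the set of conditions that decide $\dot A\cap H(f(\alpha)^+)$, and take $q\subseteq g$, $\langle\xi_i:i<\kappa\rangle$ and $C$ from Lemma~\ref{lem:fusion}. For $\alpha\in C$ and $z:\alpha\times\alpha\to2$, let $\sigma^z$ be the function on $x_\alpha\times(\alpha+1)$ with $\sigma^z(\xi_i,\beta)=z(i,\beta)$ for $\beta<\alpha$, and $\sigma^z(\xi_i,\alpha)=0$. Put
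\[
 Z=\{(z,w):\sigma^z\text{ is defined and compatible with }q,\ w\in V_\kappa,\text{ and }q\cup\sigma^z\Vdash w\in\dot A\}.
\]
Let $y(i,\beta)=g(\xi_i,\beta)$ and $x=\{\xi_i:i<\kappa\}$. By elementarity, $(y,s)\in j_1(Z)$ means that $j(q)\cup\sigma_x$ forces $s\in j(\dot A)$. This condition lies in $g^*$ and decides $j(\dot A)\cap H(\mu^+)$, which proves the claim.

\medskip
\noindent\emph{Claim 2. Let $\kappa\leq\nu<\mu$, and let $t\in V[G][g\rest\nu]$ be a set of functions from $\kappa\times\kappa$ to $2$. Then $t=j_1(F)(\kappa)$ for some $F\in V_1$.}

The class $\Hcal=\{j_1(F)(\kappa):F\in V_1,\ \dom F=\kappa\}$ is an elementary submodel of $M_1$. It contains every subset of $\kappa$, as well as $\mu$ and $G$. It contains $g$, which is the generic for stage $\kappa$ of $j_1(G)$. It also contains $H(\mu)^V$, which is represented by $\alpha\mapsto H(f(\alpha))^V$. Each $\xi<\mu$ is definable from $g$ and the $\xi$-th section of $g$, so $\mu\subseteq\Hcal$. Since $H(\mu)^V$ has size $\mu$ in $M_1$, it follows that $H(\mu)^V\subseteq\Hcal$.

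The poset $\PP_f*\dot\Sil(\kappa,\nu)$ is $\kappa^{++}$-cc and has a dense subset of size at most $\nu^{\kappa^+}<\mu$. It has at most $\nu^{\kappa^+}$ nice names for subsets of $\kappa\times\kappa$. So $t$ has a name in $H(\mu)^V$, and hence $t\in\Hcal$. This proves the claim.

\medskip
Now fix $v\in\Sigma$. For each $Z\subseteq V_\kappa$ in $V[G]$ put
\[
 T_Z=\{y\in{}^{\kappa\times\kappa}2:(y,v)\in j_1(Z)\}.
\]
This set belongs to $V_1$, so we may choose an $\Sil$-name $\dot T_Z\in V[G]$ for it. For $\kappa\leq\nu<\mu$, let $t_{Z,\nu}$ be the set of values of those $\Sil(\kappa,\nu)$-names $\dot y$ such that some condition $p\subseteq g\rest\nu$ forces, in $\Sil$, that $\dot y\in\dot T_Z$. Then $t_{Z,\nu}\in V[G][g\rest\nu]$, and these sets are subsets of $T_Z$ that increase with $\nu$.

Their union is $T_Z$. Indeed, by Lemma~\ref{lem:fusion} each $y\in T_Z$ has an $\Sil(\kappa,\nu)$-name for some $\nu<\mu$. A condition forcing it into $\dot T_Z$ has at most $\kappa$ nonempty sections, so it too lies in some $\Sil(\kappa,\nu)$.

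By Claim 2, choose $F_{Z,\nu}$ with $j_1(F_{Z,\nu})(\kappa)=t_{Z,\nu}$. Let $B_{Z,\nu}$ be the set of sequences $w\in V_\kappa$ with $w(0)<\kappa$ such that
\[
 (z,w)\in Z\qquad\text{for all }z\in F_{Z,\nu}(w(0)).
\]
For $\nu<\kappa$ put $B_{Z,\nu}=V_\kappa$. For $s\in\Sigma$ and $\nu\geq\kappa$ we then have
\begin{equation}\label{eq:B}
 s\in j_1(B_{Z,\nu})\iff t_{Z,\nu}\times\{s\}\subseteq j_1(Z).
\end{equation}
In particular $v\in j_1(B_{Z,\nu})$, because $t_{Z,\nu}\subseteq T_Z$.

Suppose that $v\in j_1(A)$, and take $Z$ and $y$ from Claim 1. Then $y\in T_Z$, so $y\in t_{Z,\nu}$ for all sufficiently large $\nu$. For such $\nu$, every $s\in j_1(B_{Z,\nu})\cap\Sigma$ satisfies $(y,s)\in j_1(Z)$ by \eqref{eq:B}, and therefore $s\in j_1(A)$. Since $2^\kappa=\kappa^+$ in $V[G]$, there are only $\kappa^+$ sets $Z$, and $(*)$ follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:radin}]
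We use Radin forcing \cite{Radin} at a repeat point, as in Mitchell \cite{Mitchell-repeat}. The idea of using Radin forcing in place of a Mathias iteration appears in \cite{BG} for the reaping number. Our reference for the forcing is \cite[\S5.1]{Gitik}.

Define $u(0)=\kappa$ and
\[
 u(\rho)=\{A\subseteq V_\kappa:u\rest\rho\in j_1(A)\}\qquad(0<\rho<\mu^+).
\]
Since $2^\kappa=\mu$, each $u\rest\rho$ belongs to $\Sigma$, and so to $M_1$. As $j_1$ is an extender ultrapower with $V_{\kappa+2}\subseteq M_1$ and ${}^\kappa M_1\subseteq M_1$, these initial segments are measure sequences for which Radin forcing is defined. There are only $\mu$ subsets of $V_\kappa$, so we can fix $\rho$ with $1<\rho<\mu^+$ such that
\begin{equation}\label{eq:repeat}
 u(\rho)\subseteq\bigcup_{0<\tau<\rho}u(\tau).
\end{equation}
Put $v=u\rest\rho$, $W=u(\rho)$ and $\Fcal=\bigcap_{0<\tau<\rho}u(\tau)$. By \eqref{eq:repeat}, $\Fcal\subseteq W$.

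For a measure sequence $w$, write $\kappa_w=w(0)$, and let $\RR_w$ be the Radin forcing for $w$. Let $\RR=\RR_v$. Its conditions have the form $s\cat(v,A)$, with a stem $s\in V_\kappa$ and $A\in\Fcal$. Conditions with the same stem are compatible. So $\RR$ is $\kappa$-linked and has size $\mu$, and it forces $2^\kappa=\mu$. The poset $\RR_v$ is computed correctly in $M_1$.

Let $K$ be generic, and let $\Gamma$ be the set of measure sequences occurring in the stems of conditions in $K$. The map $w\mapsto\kappa_w$ is one-to-one on $\Gamma$. For $A\subseteq V_\kappa$ in the ground model, put
\[
 X(A)=\{\kappa_w:w\in\Gamma\cap A\}.
\]
We need the following standard facts.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item If $A\in\Fcal$, then $X(V_\kappa\setminus A)$ is bounded in $\kappa$. If $A\in u(\tau)$ for some $0<\tau<\rho$, then $X(A)$ is unbounded in $\kappa$.
\item The filter $\Fcal$ is $\kappa$-complete. If $A^w\in\Fcal$ for each $w\in V_\kappa$, then $\Fcal$ contains the set of all $w'$ such that $w'\in A^w$ for every $w\in V_{\kappa_{w'}}$.
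\item Below a condition whose stem contains a sequence $w$ of length greater than $1$, the poset $\RR$ is the product of a lower factor, given by $\RR_w$, and an upper factor, given by the part of $\RR$ above $\kappa_w$. The upper factor has the Prikry property: any statement can be decided by shrinking measure one sets.
\end{enumerate}

In the extension, let
\[
 D=\{Y\subseteq\kappa:X(A)\subseteq^*Y\text{ for some }A\in W\}.
\]
By \eqref{eq:repeat} and (R1), this is a proper filter containing all tails of $\kappa$. We show that every regressive function $h$ on $\kappa\setminus\{0\}$ is constant on a member of $D$. This implies that $D$ is a normal $\kappa$-complete ultrafilter.

Let $\dot h$ be a name for such a function, and let $w\in V_\kappa$ be a measure sequence of length greater than $1$. For $q\in\RR_w$ and $\beta<\kappa_w$, consider the statement that some condition in the generic filter for the upper factor forces, together with $q$, that $\dot h(\kappa_w)=\beta$. There are fewer than $\kappa$ such statements. By (R2) and (R3), there is one set $A^w\in\Fcal$ such that $(v,A^w)$ decides all of them. Hence the open sets
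\[
 E_w^\beta=\{q\in\RR_w:q\cat(v,A^w)\Vdash\dot h(\kappa_w)=\beta\}\qquad(\beta<\kappa_w)
\]
have dense union in $\RR_w$. Apply $j_1$ to this family and evaluate it at $v$. We get open sets $E^\beta\subseteq\RR$, for $\beta<\kappa$, whose union is dense.

Let $A^*\in\Fcal$ be the diagonal intersection of the sets $A^w$. Shrink it so that each $w\in A^*$ has length less than $(2^{\kappa_w})^+$. Then $w'\in A^w$ whenever $w,w'\in A^*$, $w$ has length greater than $1$, and $\kappa_w<\kappa_{w'}$. Choose $\beta$ and $s\cat(v,A')\in K\cap E^\beta$ with $A'\subseteq A^*$. Since $j_1(s)=s$ and $j_1(A')\cap V_\kappa=A'$, the set
\[
 A=\{w:s\cat(w,A'\cap V_{\kappa_w})\in E_w^\beta\}
\]
belongs to $W$.

Suppose that $w\in\Gamma\cap A$ lies above the stem $s$. Some condition in $K$ extends $s\cat(v,A')$ and has $w$ in its stem. It then extends $s\cat(w,A'\cap V_{\kappa_w})\cat(v,A^w)$, so $h(\kappa_w)=\beta$. Thus $h$ is constant on a tail of $X(A)$, as required.

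Finally, take the sets $B_{i,\nu}$ that $(*)$ provides for $v$. They belong to $W$, so $X(B_{i,\nu})\in D$. Given $Y\in D$, choose $A\in W$ with $X(A)\subseteq^*Y$. By $(*)$ there is an $i$ such that, for all sufficiently large $\nu$, no $u\rest\tau$ with $0<\tau<\rho$ belongs to $j_1(B_{i,\nu}\setminus A)$. In other words, the complement of $B_{i,\nu}\setminus A$ belongs to $\Fcal$. By (R1),
\[
 X(B_{i,\nu})\subseteq^*X(A)\subseteq^*Y .
\]
So the sets $X(B_{i,\nu})$ form a $\mu$-layered base of $D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
We use Bernstein's construction inside the ultrapower $M$ by $D$. Let $\lambda=(2^\kappa)^M$, and call a subset of ${}^\kappa2$ \emph{closed} if it is the set of cofinal branches of a subtree of ${}^{<\kappa}2$. Every closed set belongs to $M$, and $M$ sees only $\lambda$ of them. By a recursion of length $\lambda$ in $M$, there is a set $Z\subseteq{}^\kappa2$ such that every closed set of $M$-cardinality $\lambda$ meets both $Z$ and its complement.

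Let $\langle Z_\alpha:\alpha<\kappa\rangle$ represent $Z$. Then $y\in Z$ if and only if $\{\alpha:y\rest\alpha\in Z_\alpha\}\in D$. For $B\in D$, the sets
\[
 \{y:y\rest\alpha\in Z_\alpha\text{ for all }\alpha\in B\}\qquad\text{and}\qquad\{y:y\rest\alpha\notin Z_\alpha\text{ for all }\alpha\in B\}
\]
are closed. The first is contained in $Z$ and the second is disjoint from $Z$, so both have $M$-cardinality less than $\lambda$. As $B$ ranges over a family of $\chi(D)$ generators, these sets cover ${}^\kappa2$. Since $\kappa^+\leq\chi(D)<2^\kappa$, one of them has cardinality at least $\kappa^{++}$ in $V$. Its $M$-cardinality is then at least $(\kappa^{++})^M$. Hence $\lambda\geq(\kappa^{+3})^M$, and \L o\'s's theorem gives the conclusion.
\end{proof}

\noindent\textbf{AI disclosure:} this paper was researched and written by an AI system.

\end{document}
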